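# Asymmetric Cyclical Long Memory: Super-Resolution, Likelihood, and Efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cyclical long memory is asymmetric when the spectral density has different exponents $d_+>d_-$ on the two sides of the cyclical frequency. The main example is divergence from one side only. It is shown that the cyclical frequency of such a series can be estimated from $n$ observations at the rate $n\log n$, beyond the Fourier resolution, and at no faster rate. For parametric Gaussian models, the limit law of the maximum likelihood estimator and the exact asymptotic minimax risk are found. Both are given by one explicit likelihood process that depends only on $d_+$. The rate is also attained without a parametric model, smoothness or Gaussianity, by thresholding a tapered periodogram.

## 1 Introduction

This work asks how accurately the period of a persistent cycle can be determined from data. Let $X=\{X_t\}_{t\in\mathbb Z}$ be a real, zero mean stationary series with spectral density $f$, so that $\mathbb EX_hX_0=\int_{-\pi}^\pi e^{ih\lambda}f(\lambda)d\lambda$. The series has *cyclical long memory* (CLM) if $f$ diverges as a power at a *cyclical frequency* $\omega\in(0,\pi)$. Allowing the two sides to differ, one writes
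$$
f(\lambda)\sim\begin{cases}c_+(\lambda-\omega)^{-2d_+},&\lambda\downarrow\omega,\\ c_-(\omega-\lambda)^{-2d_-},&\lambda\uparrow\omega,\end{cases}\qquad c_\pm>0. \tag{1.1}
$$
We call CLM *asymmetric* if $d_+\ne d_-$. Passing to $(-1)^tX_t$ interchanges the sides, so we take $d_+>d_-$ and $d_+\in(0,1/2)$. When $d_-=0$, the divergence is one-sided.

The classical CLM model is the Gegenbauer series [8, 12], for which $d_+=d_-$. Asymmetric CLM was studied by Arteche and Robinson [1], with $\omega$ known. The one-sided case arises from physical principles in the motion of ships at non-zero speed [17]. Kechagias, Pipiras and Zoubouloglou [14] constructed parametric models for both situations by random modulation. The one-sided models are the "boundary" case of their construction. They named the estimation of $\omega$ and of the memory parameter as a problem for further study.

Earlier work on estimating $\omega$ assumes $d_+=d_-$. In parametric models, Chung [3] proposed a limit theory at the rate $n$, and Giraitis, Hidalgo and Robinson [7] proved $n$-consistency of a Whittle estimator. The semiparametric estimators of [10, 11, 19] have slower rates. The order $1/n$ is the spacing of the Fourier frequencies, and it might be expected to be a natural limit. We address two questions.

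**Q1:** What is the best rate for estimating $\omega$ under asymmetric CLM, and is a parametric model needed to reach it?

**Q2:** In parametric models such as those of [1, 14], what is the limit law of the maximum likelihood estimator, and what is the smallest possible risk?

The answer to Q1 is that the minimax rate is $n\log n$, and that it is reached assuming only upper and lower power bounds on $f$ (Theorem 5.1).

For Q2, let $W_1,W_2$ be independent Brownian motions, let $d=d_+$, and set
$$
\begin{aligned}
\Psi_{j,u}(t)&=\sum_{l\ge1}\frac{u^l}{l!\,(l-1)!}\int_0^t(t-s)^{l-1}\Big(\frac ts\Big)^{d}dW_j(s),\\
\log Z(u)&=-\sum_{j=1}^2\Big(\int_0^1\Psi_{j,u}\,dW_j+\frac12\int_0^1\Psi_{j,u}^2\,dt\Big),\qquad u\in\mathbb R.
\end{aligned}\tag{1.2}
$$
Theorem 4.4 shows that the Gaussian maximum likelihood estimator satisfies
$$
\frac{d_+-d_-}{\pi}\,n\log n\,(\hat\omega-\omega)\ \xrightarrow{d}\ \operatorname*{arg\,max}_{u\in\mathbb R}Z(u).
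$$
The other parameters are estimated as well as if $\omega$ were known, and the posterior mean of $\omega$ is asymptotically minimax.

Informally, the logarithm arises as follows. At distance $1/n$ from $\omega$, the two sides of (1.1) differ by a factor of order $n^{2(d_+-d_-)}$. A taper can therefore have very large side lobes on the weak side at no cost in variance. This allows it to oscillate near $\omega$ on a scale $\log n$ times finer than its length would ordinarily permit. On that scale the weak side disappears, and $\omega$ looks like an endpoint of the spectrum.

Our analysis uses the normal family approach to Christoffel–Darboux kernels of Lubinsky [16]. Eichinger, Lukić and Woracek [5] proved, on the real line, that a one-sided tangent measure yields a Bessel kernel limit, at a scale defined implicitly by the kernel itself. Here that scale has to be identified, and global bounds on the kernel are also needed. The confluent hypergeometric functions used for this are familiar from weights with a jump [6]. The passage from likelihood ratios to estimators follows Ibragimov and Has'minskii [13].

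Section 2 describes the models and the limit experiment. Section 3 determines the resolution available near $\omega$. Section 4 treats likelihood inference, and Section 5 treats estimation without a model. Section 6 concludes, and Appendix A shows that $Z$ has a unique maximizer.

## 2 Preliminaries

Throughout, $n$ is large, and $c,C$ are positive constants that do not depend on $n$ or on the particular density in the class considered. Estimates involving an exponent $N$ hold for every $N$. Even functions are described on $[0,\pi]$, and integrals in $\lambda$ without limits are over $(-\pi,\pi)$.

### 2.1 Models

Fix $\eta\in(0,1/4)$ and $L\ge1$. Let $\mathcal F$ be the set of even $2\pi$-periodic functions $f$ such that
$$
L^{-1}\le|\lambda-\omega|^{2d_\pm}f(\lambda)\le L\qquad\text{for }\lambda\in[0,\pi],\ \pm(\lambda-\omega)>0, \tag{2.1}
$$
for some $\omega\in[\eta,\pi-\eta]$, $d_+\in[\eta,\frac12-\eta]$ and $d_-\in[-\frac12+\eta,\,d_+-\eta]$. Write $\Delta=d_+-d_-$ and $\ell(\lambda)=1+\big|\log|\lambda-\omega|\big|$.

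A parametric model is a family $f_\theta$, where $\theta=(\omega,\vartheta)$ ranges over a compact box $\Theta\subset\mathbb R^{1+k}$, $k\ge0$. We assume:

- **(A1)** $f_\theta\in\mathcal F$, with cyclical frequency $\omega$ and Lipschitz exponents $d_\pm(\vartheta)$. As $x\downarrow0$, $x^{2d_+}f_\theta(\omega+x)$ converges uniformly in $\theta$ to a continuous function $c_+(\theta)$.
- **(A2)** For $\lambda\ne\omega$, the functions $f_\theta(\lambda)$ and $\nabla_\theta f_\theta(\lambda)$ are jointly continuous in $(\theta,\lambda)$, with $|\partial_\omega\log f_\theta|\le C/|\lambda-\omega|$ and $|\nabla_\vartheta\log f_\theta|\le C\ell$.
- **(A3)** The map $\theta\mapsto f_\theta$ is one-to-one, and $\Sigma(\theta)=\frac1{4\pi}\int\nabla_\vartheta\log f_\theta\,(\nabla_\vartheta\log f_\theta)^Td\lambda$ is positive definite.

**Remark 2.1.** The "boundary" FRMod$(0,d,0)$ model of [14, Section 3.2.2] has spectral density $\sigma^2\{\mathfrak g(\lambda-\omega)+\mathfrak g(-\lambda-\omega)\}$, where $\mathfrak g$ is $2\pi$-periodic and
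$$\mathfrak g(x)=\sin^{-2d}(x/2)\,\sin^2\big(d(2\pi-x)/2\big),\qquad 0<x<2\pi.$$
The second term is smooth and positive on $[0,\pi]$, so $d_+=d$ and $d_-=0$. Conditions (A1) and (A2) follow by differentiation. For (A3), note that $f$ determines $(\omega,d,\sigma)$, and that the score for $d$ is unbounded while the score for $\sigma$ is constant. The same reasoning applies after multiplication by an identifiable ARMA factor. It also applies to the two-exponent model of [14, Section 4.1] and to the model $\sigma^2|2\cos\lambda-2\cos\omega|^{-2d_\pm}$ of [1].

### 2.2 Linear Statistics and Gaussian Likelihoods

Index the sample by the $n$ integers $t\in(-n/2,n/2]$, and let $H_n$ be the span of the corresponding functions $e^{it\lambda}$. For $p=\sum a_te^{it\lambda}\in H_n$, put $X(p)=\sum a_tX_t$. Then
$$\mathbb E|X(p)|^2=\|p\|_f^2:=\int|p|^2f\,d\lambda.$$
Let $K(\lambda)=\sup\{|p(\lambda)|^2:p\in H_n,\ \|p\|_f\le1\}$. This is the sum of the squared moduli of any orthonormal basis, so $\int Kf=n$.

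For real $\psi$, let $T[\psi]$ be the operator on $(H_n,\|\cdot\|_f)$ with quadratic form $\int\psi|p|^2f$. Expanding in a basis and using Bessel's inequality bounds its trace and Hilbert–Schmidt norms:
$$
\|T[\psi]\|_1\le\int|\psi|Kf,\qquad \|T[\psi]\|_2^2\le\int\psi^2Kf. \tag{2.2}
$$

Let $\mathbb P_f$ be the Gaussian law of the sample. For a second density $f'$, put $A=T[f'/f-1]$ and $B=A(I+A)^{-1}$. Under $\mathbb P_f$,
$$
\log\frac{d\mathbb P_{f'}}{d\mathbb P_f}=\tfrac12\big(\langle B\xi,\xi\rangle-\operatorname{tr}B\big)-\tfrac12\operatorname{tr}\big(\log(I+A)-B\big), \tag{2.3}
$$
where $\xi$ is a standard Gaussian vector in the space of polynomials with real coefficients.

Let $S$ be the operator on $(H_n,\|\cdot\|_{f+f'})$ with form $\|p\|_{f'}^2-\|p\|_f^2$. Simultaneous diagonalization shows that the affinity $\mathfrak a(f,f')=\mathbb E_f(d\mathbb P_{f'}/d\mathbb P_f)^{1/2}$ equals $\det(I-S^2)^{1/4}$. Hence, for every nonzero $p\in H_n$,
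$$
\mathfrak a(f,f')\le e^{-\|S\|_2^2/4},\qquad \mathfrak a(f,f')\le\big(2\|p\|_{f'}/\|p\|_f\big)^{1/2}. \tag{2.4}
$$

Fix a smooth even probability density $\chi$, positive on $(-1,1)$ and zero elsewhere. Let $q_\mu(\lambda)$ be the multiple of $\sum_t\chi(2t/n)e^{it(\lambda-\mu)}$ with $\int|q_\mu|^2=1$. For $|x|\le\pi$,
$$
c\sqrt n\,\mathbf 1_{\{|x|\le1/n\}}\le|q_\mu(\mu+x)|\le C_N\sqrt n\,(1+n|x|)^{-N}. \tag{2.5}
$$
Thus $\|q_\mu\|_f^2\le C\bar f(\mu)$, where, for $f\in\mathcal F$ and $\mu\in[0,\pi]$,
$$
\bar f(\mu):=\int_{-\pi}^\pi\frac{n\,f(\mu+x)}{(1+n|x|)^{2}}\,dx\le C\big(|\mu-\omega|+1/n\big)^{-2d_+}. \tag{2.6}
$$
We also use $\varphi(\zeta)=\int\chi(t)e^{it\zeta}dt$. This function is even, entire and rapidly decreasing on $\mathbb R$. It satisfies $\varphi(0)=1$, $|\varphi(\zeta)|\le e^{|\operatorname{Im}\zeta|}$, and $\varphi(iy)\ge ce^{|y|/2}$ for real $y$.

### 2.3 The Limit Experiment

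For $\alpha>-1$, let $\mathcal B_\alpha$ be the space of entire functions $F$ such that $F(\zeta^2)$ has exponential type at most $2$ in $\zeta$, and $\|F\|^2=\int_0^\infty|F(x)|^2x^\alpha dx<\infty$. Put
$$E_\alpha(y)=y^{-\alpha/2}J_\alpha(2\sqrt y)=\sum_{j\ge0}\frac{(-y)^j}{j!\,\Gamma(\alpha+j+1)}.$$
The Paley–Wiener theorem for the Hankel transform ([2, Section 50]; see also [9]) states that
$$
g\mapsto F(z)=\int_0^1g(s)E_\alpha(sz)s^\alpha ds \tag{2.7}
$$
is a unitary map from $L^2((0,1),s^\alpha ds)$ onto $\mathcal B_\alpha$. In particular, $\mathcal B_\alpha$ has the reproducing kernel $\kappa(z,z')=\int_0^1E_\alpha(sz)E_\alpha(sz')s^\alpha ds$, for real $z,z'$.

Now take $\alpha=-2d$ with $d\in(0,1/2)$, and write $x_+^\alpha=x^\alpha\mathbf 1_{\{x>0\}}$. The power series give
$$\partial_zE_\alpha(sz)=-s^{-\alpha}\int_0^sE_\alpha(tz)t^\alpha dt.$$
So differentiation of $F$ corresponds under (2.7) to $-V$, where $Vg(t)=\int_t^1g(s)ds$ is a Hilbert–Schmidt operator. Translation by $u$ corresponds to $e^{-uV}$. Therefore $A_u=e^{-uV^*}e^{-uV}-I$ is Hilbert–Schmidt, and
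$$
\langle A_uF,F\rangle=\int_{\mathbb R}|F(x)|^2\big((x-u)_+^\alpha-x_+^\alpha\big)dx. \tag{2.8}
$$

The limit experiment consists of two independent copies of the Gaussian process $g\mapsto\xi(e^{-uV}g)$, where $\xi$ is isonormal on the real space $L^2((0,1),s^\alpha ds)$. Its likelihood ratio with respect to $u=0$ is given by (2.3) with $A=A_u\oplus A_u$. The centered quadratic form is then read as an element of the second Wiener chaos.

This likelihood ratio is the process $Z$ in (1.2). To see this, write $\xi(g)=\int g\,dM$ with $dM=t^{-d}dW$, and let $JM(t)=\int_0^tM(s)ds$. Since $\xi(Vg)=\int g\,d(JM)$, each copy amounts to observing $Y=e^{-uJ}M$. The equation $M=e^{uJ}Y$ reads
$$
dY(t)=-\Big(\sum_{l\ge1}\frac{u^l}{l!(l-1)!}\int_0^t(t-s)^{l-1}dY(s)\Big)dt+t^{-d}dW(t).
$$
The drift has continuous paths under every $u$, and Girsanov's formula [15, Theorem 7.7] gives (1.2).

The score at $u=0$ is a second chaos variable with variance $1/(1-2d)$. In particular, the experiment is not a Gaussian shift.

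## 3 Resolution Near the Cyclical Frequency

For $f\in\mathcal F$ and $p\in H_n$, set
$$
b=\frac\Delta\pi\log n,\qquad r=nb,\qquad F_p(z)=r^{d_+-1/2}p(\omega+z/r),\qquad w(z)=r^{-2d_+}f(\omega+z/r).
$$
The integral of $|F_p|^2w$ over a period equals $\|p\|_f^2$.

### 3.1 Upper Bounds

**Proposition 3.1.** *The following hold uniformly in $f\in\mathcal F$.*

*(i) The functions $F_p$ with $\|p\|_f\le1$ are bounded on compact subsets of $\mathbb C$, uniformly in $n$. If $F$ is a limit of such functions as $n\to\infty$, then $F(\zeta^2)$ has exponential type at most $2$.*

*(ii) For $\lambda\in[0,\pi]$,*
$$
\begin{aligned}
K(\lambda)&\le C_Rr^{1-2d_+}&&\text{if }|\lambda-\omega|\le R/r,\\
K(\lambda)f(\lambda)&\le Cr&&\text{if }|\lambda-\omega|\ge1/r,\\
K(\lambda)f(\lambda)&\le Cn&&\text{if }|\lambda-\omega|\ge n^{-1/2}.
\end{aligned}
$$

*Proof.* Let $\|p\|_f\le1$. Fix $x_0\in[0,(\pi-\omega)r]$ and put $G(z)=\int_{x_0}^zF_p$.

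By (2.1), $w(z)\ge cz^{-2d_+}$ on $(0,2(\pi-\omega)r)$, and $w(z)\ge cr^{-2\Delta}|z|^{-2d_-}$ on $(-\omega r,0)$. Since $\int1/f\le C$, the integral of $|F_p|$ over a period is at most $Cr^{d_++1/2}\le Cr$. Use the Cauchy–Schwarz inequality on the two intervals, and the last bound outside them, where $|z-x_0|\ge\eta r$. This gives
$$
|G(z)|\le C(1+x_0)^{d_+}(1+|z-x_0|)\times\begin{cases}1,&z\ge0,\\ r^\Delta,&z<0.\end{cases} \tag{3.1}
$$

Put $\tau=1/(2b)$ and $a=2\Delta\log r/(\pi\tau)$, so that $\tau^2a=\log r/\log n\to1$. On the simply connected domain $\Omega=\mathbb C\setminus((-\infty,-a]\cup[0,\infty))$, define the harmonic function
$$
U(z)=\operatorname{Re}\int_z^0\tau\sqrt{-1-a/t}\;dt,
$$
using the principal square root. The integrand is purely imaginary on both slits. Hence $U=0$ on $[0,\infty)$, and $U=\pi\tau a/2=\Delta\log r$ on $(-\infty,-a]$. Expanding the integrand at infinity gives $U(z)=\tau|\operatorname{Im}z|+O(1)$ for fixed $n$.

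Since $F_p$ is a trigonometric polynomial with frequencies at most $\tau$, the subharmonic function
$$\log|G(z)|-2\log|1+\sqrt{x_0-z}|-U(z)$$
is bounded above on $\Omega$. We have $1+|\zeta|\le|1+\sqrt\zeta|^2\le2(1+|\zeta|)$. So (3.1) and the Phragmén–Lindelöf principle yield
$$
|G(z)|\le C(1+x_0)^{d_+}(1+|z-x_0|)\,e^{U(z)},\qquad z\in\mathbb C. \tag{3.2}
$$

As $n\to\infty$, $U(z)\to2\operatorname{Re}\sqrt{-z}$ locally uniformly, and this limit equals $2|\operatorname{Im}\zeta|$ at $z=\zeta^2$. Taking $x_0=0$ and applying Cauchy's estimate on unit discs proves (i). It also proves the first bound in (ii).

Next, $|\nabla U(z)|\le C(1+|z|^{-1/2})$ and $U(x_0)=0$, so $U\le C$ on the unit disc around $x_0$. Cauchy's estimate gives $|F_p(x_0)|\le C(1+x_0)^{d_+}$. This is the second bound in (ii) for $\lambda>\omega$.

Finally, each $p\in H_n$ is reproduced by convolution with a smooth de la Vallée Poussin kernel of size at most $C_Nn(1+n|x|)^{-N}$. By Cauchy–Schwarz,
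$$
K(\lambda)\le Cn\int_{-\pi}^\pi\frac{n\,dx}{(1+n|x|)^{6}f(\lambda+x)} .
$$
Since $1/f\le C|\lambda-\omega|^{2d_-}$ on all of $[0,\pi]$, this is at most $Cn(|\lambda-\omega|+1/n)^{2d_-}$. For $\lambda\le\omega-1/r$, we get $Kf\le Cn\max(1,b^{2d_-})\le Cr$.

If $|\lambda-\omega|\ge n^{-1/2}$, the range $|x|\le|\lambda-\omega|/2$ contributes at most $Cn/f(\lambda)$ to the bound on $K$. The rest contributes $O(1/n)$. This gives the third bound. ∎

Integrating the bounds in (ii), we obtain for $\varepsilon\le1/2$
$$
\int_{|\lambda-\omega|\le\varepsilon}\ell^2Kf\le Cn\varepsilon\log^2(1/\varepsilon)+o(n),\qquad \int\ell^2Kf\le Cn. \tag{3.3}
$$

### 3.2 Tapers With Large Side Lobes

In this subsection only, $b$ may be any number in $[\frac\eta\pi\log n,\frac\Delta\pi\log n]$, with $r=nb$ and $w$ defined accordingly.

Call a sequence of entire functions $\Phi=\Phi_n$ *admissible* if $\Phi$ has exponential type less than $1/(2b)$ and, for some fixed $\sigma<1$,
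$$
|\Phi(z)|\le C_N(1+z)^{-N}\quad(z\ge0),\qquad|\Phi(z)|\le C_Ne^{\sigma\pi b}(1+|z|/b^2)^{-N}\quad(z<0). \tag{3.4}
$$
For $\mu=\omega+u/r$, put
$$p^\Phi_\mu(\lambda)=\sum_{j\in\mathbb Z}\Phi\big(r(\lambda-\mu+2\pi j)\big).$$
By the Paley–Wiener theorem and Poisson summation, the frequencies of $p_\mu^\Phi$ satisfy $|t|<n/2$, so $p^\Phi_\mu\in H_n$.

By (3.4), $p_\mu^\Phi(\lambda)=\Phi(r(\lambda-\mu))+O(n^{-N})$ for $|\lambda-\mu|\le\pi$. Both sides are $O(n^{-N})$ when $\eta/2\le|\lambda-\mu|\le\pi$. Hence
$$
r^{1-2d_+}\|p_\mu^\Phi\|_f^2=\int_{|z|\le\eta r/2}|\Phi(z)|^2w(z+u)\,dz+O(n^{-N}). \tag{3.5}
$$

The basic example is
$$
D_\varepsilon(z)=\varphi\Big(\varepsilon\sqrt{z+z^2/(4b^2)}\Big),\qquad0<\varepsilon<1.
$$
It is entire, of type at most $\varepsilon/(2b)$. For real $z$, the expression under the root is at least $-b^2$, and it is at least $|z|$ if $z\ge0$ or $z\le-8b^2$. So (3.4) holds with $\sigma=\varepsilon/\pi$.

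Let $b_0=\frac\eta\pi\log n$ and $r_0=nb_0$. Write $p^0_\mu$ for $p_\mu^{D_{1/2}}$ with $b=b_0$. This polynomial depends only on $n$, $\mu$ and $\eta$. The next lemma shows that it detects the position of $\mu$ relative to $\omega$ on the scale $1/r_0$.

**Lemma 3.2.** *For $f\in\mathcal F$ and $\mu=\omega+u/r_0\in[0,\pi]$, let $\mathcal V(u)=r_0^{1-2d_+}\|p^0_\mu\|_f^2$. Then*
$$
\mathcal V(u)\le C\big((1+|u|)^{-4}+n^{-c}\big)\quad(u\le0),\qquad \mathcal V(u)\ge ce^{c\sqrt u}\quad(1\le u\le b_0^2).
$$

*Proof.* Apply (3.5). For $u\le0$, the range $z>|u|$ has $w(z+u)\le C(z+u)^{-2d_+}$ and contributes at most $C(1+|u|)^{-4}$. On the remaining range,
$$w(z+u)\le Cr_0^{-2\eta}|z+u|^{-2(d_+-\eta)},$$
because $d_+-\eta\ge\max(0,d_-)$. As $r_0^{-2\eta}\le e^{-2\pi b_0}$, this range contributes at most $Cb_0^2e^{(1-2\pi)b_0}\le Cn^{-c}$.

For $1\le u\le b_0^2$, keep only $z\in[-u,-u/2]$. There $z+z^2/(4b_0^2)\le-3u/8$, so $D_{1/2}(z)\ge ce^{c\sqrt u}$. Also $w(z+u)\ge cu^{-2d_+}$ on this interval. ∎

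### 3.3 The Scaling Limit

The functions $D_\varepsilon$ give the right order of magnitude, but not the constant $\Delta/\pi$. For the constant we use
$$
y_\beta(z)=e^{-iz/(2\beta)}{}_1F_1\big(\tfrac12+i\beta;1;iz/\beta\big)=\frac{\cosh\pi\beta}{\pi}\int_0^1e^{i(t-1/2)z/\beta}\Big(\frac t{1-t}\Big)^{i\beta}\frac{dt}{\sqrt{t(1-t)}} .
$$

**Lemma 3.3.** *The function $y_\beta$ has exponential type at most $1/(2\beta)$. It satisfies $|y_\beta|\le e^{\pi\beta}$ on $\mathbb R$ and $|y_\beta|\le1$ on $[0,\infty)$. As $\beta\to\infty$, $y_\beta\to E_0$ locally uniformly.*

*Proof.* The first two claims follow from the integral. The last follows by dominated convergence in the hypergeometric series.

Kummer's equation becomes $zy''+y'+Qy=0$, with $Q=1+z/(4\beta^2)$ and $y(0)=1$. So $y=y_\beta$ is real on $\mathbb R$. For $z\ge0$, the classical Sonin argument gives
$$\big(y^2+zy'^2/Q\big)'=y'^2\,(Q^{-2}-2Q^{-1})\le0,$$
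and therefore $y^2\le1$. ∎

Now let $f=f_{\theta_n}$ with $\theta_n\to\theta_0$, and return to $b=\frac\Delta\pi\log n$. Rescale the series so that $c_+(\theta_0)=1$, and put $\alpha=-2d_+(\vartheta_0)$. By (A1), $w(z)\to z^\alpha$ for $z>0$.

For real $z$, let $k_z,\check k_z\in H_n$ represent the functionals $p\mapsto r^{d_+-1/2}p(\pm(\omega+z/r))$, with the signs $+$ and $-$ respectively. Their norms are locally bounded by Proposition 3.1.

**Proposition 3.4.** *For real $z,z'$, both $\langle k_z,k_{z'}\rangle_f$ and $\langle\check k_z,\check k_{z'}\rangle_f$ converge to $\kappa(z,z')$, and $\langle k_z,\check k_{z'}\rangle_f\to0$.*

*Proof.* Take unit vectors $p_n$ with $|F_{p_n}(z)|=\|k_z\|_f$. By Proposition 3.1(i), Montel's theorem and Fatou's lemma, every subsequence has a further subsequence along which $F_{p_n}$ converges to an element of the unit ball of $\mathcal B_\alpha$. Hence
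$$
\limsup_n\|k_z\|_f^2\le\kappa(z,z). \tag{3.6}
$$

For the opposite direction, consider functions
$$
G(z)=\varphi(\varepsilon\sqrt z)\int_0^1g(s)E_0(\sigma^2sz)\,ds,\qquad g\in L^1(0,1),\quad 0<\varepsilon<1-\sigma<1. \tag{3.7}
$$
They lie in $\mathcal B_\alpha$ and are dense in it. Indeed, by (2.7), the functions $F$ for which $F(\zeta^2)$ has type less than $2$ are dense. For such $F$ and small $\varepsilon$, the product $\varphi(\varepsilon\sqrt z)F(z)$ lies in $\mathcal B_0$ and still has type less than $2$ in $\zeta$. By (2.7) with $\alpha=0$ and scaling, it is an integral of the kind in (3.7). So $\varphi(\varepsilon\sqrt z)^2F(z)$ has the form (3.7), and it tends to $F$ in $\mathcal B_\alpha$ as $\varepsilon\to0$.

Given $G$ as in (3.7), set
$$
\Phi_n(z)=D_\varepsilon(z)\int_0^1g(s)\,y_{\sigma b}(\sigma^2sz)\,ds,\qquad p_n=r^{1/2-d_+}p_\omega^{\Phi_n}.
$$
By Lemma 3.3, $\Phi_n$ has type at most $(\sigma+\varepsilon)/(2b)$, satisfies (3.4) with $\sigma+\varepsilon/\pi$ in place of $\sigma$, and converges to $G$.

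Apply (3.5) with $u=0$. The part $z>0$ tends to $\|G\|^2$ by dominated convergence. On $z<0$ we have $w(z)\le Ce^{-2\pi b}|z|^{-2d_-}$, so that part is at most
$$Cb^4e^{-2\pi b(1-\sigma-\varepsilon/\pi)}\to0.$$
Thus
$$
\|p_n\|_f\to\|G\|,\qquad\langle p_n,k_{z'}\rangle_f\to G(z'),\qquad\langle p_n,\check k_{z'}\rangle_f\to0. \tag{3.8}
$$
Together with (3.6), this gives
$$\limsup_n\|k_z-p_n\|_f^2\le\kappa(z,z)-2\operatorname{Re}G(z)+\|G\|^2=\|\kappa(\cdot,z)-G\|^2.$$
Letting $G$ approach $\kappa(\cdot,z)$ in (3.8) proves the two claims involving $k_z$. The remaining claim follows because conjugation of coefficients preserves $\|\cdot\|_f$ and maps $k_z$ to $\check k_z$. ∎

**Remark 3.5.** The quantity $1/K(\omega)$ is the variance of the best linear unbiased estimator of $a$ from the observations $ae^{i\omega t}+X_t$. By Proposition 3.4, with $d=d_+$,
$$1/K(\omega)\sim c_+\,\Gamma(1-2d)\,\Gamma(2-2d)\,r^{2d-1}.$$
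The least squares estimator has variance of order $n^{2d-1}$. Under asymmetric CLM, its asymptotic efficiency is therefore zero.

## 4 Likelihood Inference

In this section, $X$ is Gaussian and (A1)–(A3) hold. For $\theta,\theta'\in\Theta$, write $f=f_\theta$, $f'=f_{\theta'}$ and
$$
\delta=|\omega'-\omega|,\qquad\delta_1=|\vartheta'-\vartheta|,\qquad\rho=\delta\,n\log n+\delta_1\sqrt n .
$$
Let $\psi=f'/f-1$ and $A=T[\psi]$. The quantities $r$, $w$, $\ell$ and $K$ refer to $\theta$.

### 4.1 Nearby Parameters

**Lemma 4.1.** *If $\rho\le M$, then $\|A\|_2\le C_M\rho^\eta$, and the spectrum of $I+A$ lies in $[1/C_M,C_M]$. For every even $m$ and all $\theta,\theta'$,*
$$
\mathbb E_\theta\big|(d\mathbb P_{\theta'}/d\mathbb P_\theta)^{1/m}-1\big|^m\le C_m\min(1,\rho)^{\eta m}. \tag{4.1}
$$

*Proof.* Integrating (A2) along the segment from $\theta$ to $\theta'$ gives
$$
|\log(f'/f)|\le C\big(\delta/|\lambda-\omega|+\delta_1\ell\big)\qquad\text{if }|\lambda-\omega|\ge2\delta. \tag{4.2}
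$$
Let $\mathcal N_R=\{\lambda:\big||\lambda|-\omega\big|\le R/r\}$ with $R\ge2M+2$, and put $u=r(\omega'-\omega)$, so that $|u|\le\rho$. Off $\mathcal N_R$, the right side of (4.2) is bounded, so $|\psi|$ obeys the same estimate. By (2.2), Proposition 3.1(ii) and (3.3),
$$
\|T[\psi\mathbf 1_{\mathcal N_R^c}]\|_2^2\le C_M(u^2/R+n\delta_1^2). \tag{4.3}
$$

Put $w'(z)=r^{-2d_+}f'(\omega+z/r)$. Again by (2.2) and Proposition 3.1(ii),
$$
\|T[\psi\mathbf 1_{\mathcal N_R}]\|_1\le C_R\int_{-R}^R|w'-w|\,dz. \tag{4.4}
$$
Write $d'_\pm=d_\pm(\vartheta')$. Since $(d'_+-d_+)\log r\to0$, we have $w'(z)\le C|z-u|^{-2d_+'}$ on $[-R,R]$. So the integral in (4.4) is bounded.

If $\rho\le1$, the range $|z|\le2\sqrt\rho$ contributes at most $C\rho^\eta$ to that integral. On the rest of the range, $|w'/w-1|\le C\sqrt\rho$ by (4.2). This proves the bound on $\|A\|_2$. Interchanging $\theta$ and $\theta'$ gives the lower bound on the spectrum.

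For (4.1), let $\Lambda$ be the log-likelihood ratio. The left side is always at most $2$. Since $|e^{\Lambda/m}-1|^m\le|\Lambda|^m(1+e^\Lambda)$, it is also at most $\mathbb E_\theta|\Lambda|^m+\mathbb E_{\theta'}|\Lambda|^m$. For $\rho\le1$, both terms are $O(\rho^{\eta m})$, by (2.3) and the equivalence of moments of Gaussian quadratic forms. ∎

Let $\theta_n\to\theta_0$, where $\theta_0$ is interior to $\Theta$, and put $\Sigma=\Sigma(\theta_0)$. Let $Z_n(u,h)$ be the likelihood ratio of $\theta_n+(u/r,h/\sqrt n)$ with respect to $\theta_n$, where $r$ refers to $\theta_n$. Let $Z$ be given by (1.2) with $d=d_+(\vartheta_0)$. Let $\mathbf N$ be a normal vector with mean zero and covariance $\Sigma$, independent of $Z$.

**Proposition 4.2.** *Under $\mathbb P_{\theta_n}$, the finite-dimensional distributions of $Z_n(u,h)$ converge to those of*
$$Z(u)\exp\big(h^T\mathbf N-\tfrac12h^T\Sigma h\big).$$

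*Proof.* Take $f=f_{\theta_n}$, and rescale so that $c_+(\theta_0)=1$.

*Step 1: frequencies away from $\omega$.* Testing the definition of $K$ with the Dirichlet kernel centered at $\lambda$ shows that $2\pi K(\lambda)/n$ is at least the reciprocal of the Fejér mean of $f$ at $\lambda$. Thus $\liminf Kf/n\ge1/(2\pi)$ for $\lambda\ne\pm\omega_0$. As $\int Kf/n=1$, Scheffé's argument gives $Kf/n\to1/(2\pi)$ in $L^1$.

Suppose that $g_n$ are even, $|g_n|\le C\ell$, and $g_n\to g$ locally uniformly off $\pm\omega_0$. By (2.2) and (3.3),
$$
\limsup_n\frac1n\|T[g_n]\|_2^2\le\lim_n\frac1n\int g_n^2Kf=\frac1{2\pi}\int g^2. \tag{4.5}
$$
If $g_n=g$ is a fixed trigonometric polynomial, then $\|T[g]\|_2^2/n$ converges to the right side. Indeed, let $P$ be the projection of $L^2(f)$ onto $H_n$. Then
$$\int g^2Kf-\|T[g]\|_2^2=\|(I-P)gP\|_2^2,$$
and the operator $(I-P)gP$ has bounded rank and bounded norm.

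*Step 2: decomposition.* Choose a vector $\mathbf g$ of real even trigonometric polynomials with $\int|\mathbf g-\nabla_\vartheta\log f_{\theta_0}|^2\le1/R$. For $\theta'=\theta_n+(u/r,h/\sqrt n)$, write
$$
A=T[\psi\mathbf 1_{\mathcal N_R}]+n^{-1/2}T[h^T\mathbf g]+\mathcal E. \tag{4.6}
$$
Change $\vartheta$ first and then $\omega$. By (A2), off $\mathcal N_R$ we have
$$\psi=n^{-1/2}g_n+O\big(1/(r|\lambda-\omega|)\big),$$
where $g_n$ is as in Step 1, with limit $h^T\nabla_\vartheta\log f_{\theta_0}$. By (4.5) and the estimate used in (4.3), $\limsup_n\|\mathcal E\|_2^2\le C/R$.

*Step 3: traces.* The first term in (4.6) equals
$$
\int_{-R}^R(k_z\otimes k_z+\check k_z\otimes\check k_z)\,(w'-w)(z)\,dz .
$$
By (A1), $w'-w\to(z-u)_+^\alpha-z_+^\alpha$ in $L^1[-R,R]$.

The trace of a product of such operators is a multiple integral of products of the inner products in Proposition 3.4. By bounded convergence, it tends to twice the trace of the corresponding product of the operators $A_u^R$, defined by restricting the integral in (2.8) to $[-R,R]$.

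Propositions 3.1(ii) and 3.4 give $\kappa(x,x)x^\alpha\le C$ for $x\ge1$. The analogue of (2.2) in $\mathcal B_\alpha$ then gives $\|A_u-A_u^R\|_2^2\le C/R$.

For fixed $R$, the first term in (4.6) has bounded trace norm. The second has bounded Hilbert–Schmidt norm and operator norm $O(n^{-1/2})$. So a product has trace tending to zero if it contains both kinds of terms, or at least three terms of the second kind. Products of two terms of the second kind are covered by Step 1 and polarization.

Let $A_{(i)}$ correspond to $(u_i,h_i)$. Letting $n\to\infty$ and then $R\to\infty$, we obtain for every $m\ge2$
$$
\operatorname{tr}(A_{(1)}\cdots A_{(m)})\to2\operatorname{tr}(A_{u_1}\cdots A_{u_m})+2h_1^T\Sigma h_2\,\mathbf 1_{\{m=2\}}. \tag{4.7}
$$

*Step 4: cumulants.* By Lemma 4.1, all the spectra lie in a compact subinterval of $(-1,\infty)$. On that interval,
$$\frac t{1+t}=t\,g_1(t),\qquad \log(1+t)-\frac t{1+t}=t^2g_2(t),$$
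with $g_1,g_2$ continuous, $g_1(0)=1$ and $g_2(0)=1/2$. Approximating $g_1$ and $g_2$ by polynomials extends (4.7) to the operators $B$ in (2.3). It also shows that the deterministic term in (2.3) tends to $\mathbb E\log Z(u)-\frac12h^T\Sigma h$.

For $m\ge2$, the $m$th cumulant of $\frac12(\langle B\xi,\xi\rangle-\operatorname{tr}B)$ is $\frac12(m-1)!\operatorname{tr}B^m$. Thus all cumulants of linear combinations of the variables $\log Z_n(u_i,h_i)$ converge to those of the stated limit. The limit has exponential tails, so it is determined by its cumulants. ∎

### 4.2 Distant Parameters

**Proposition 4.3.** *For all $\theta,\theta'\in\Theta$, $\ \mathfrak a(f,f')\le C\exp(-c\rho^{1/3})$.*

*Proof.* We start with a general bound. Suppose that, on an interval $J\subset[0,\pi]$, we have $\bar f+\bar f'\le\Lambda$, and $\|q_\mu\|_{f'}^2-\|q_\mu\|_f^2$ has constant sign and modulus at least $\varepsilon\Lambda$. Let $Q=n\int_Jq_\mu\otimes q_\mu\,d\mu$, acting on $(H_n,\|\cdot\|_{f+f'})$.

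Then $|\operatorname{tr}SQ|\ge n|J|\varepsilon\Lambda$. By (2.5),
$$|\langle q_\mu,q_\nu\rangle_{f+f'}|\le C\Lambda(1+n|\mu-\nu|)^{-2},$$
so $\|Q\|_2^2\le Cn|J|\Lambda^2$. The Cauchy–Schwarz inequality and (2.4) give
$$
\mathfrak a(f,f')\le\exp(-c\varepsilon^2n|J|). \tag{4.8}
$$

*(a) Parameters a fixed distance apart.* Let $|\theta-\theta'|\ge\varepsilon_1$, for a fixed $\varepsilon_1>0$. By injectivity, continuity and compactness, there is an interval of length at least $c$, at distance at least $c$ from $\omega$ and $\omega'$, on which $f'-f$ has constant sign and modulus at least $c$. Apply (4.8) on its middle third to get $\mathfrak a\le e^{-cn}$.

*(b) Differences in $\vartheta$.* For each unit vector $e$, the function $e^T\nabla_\vartheta f_\theta$ is not identically zero, by (A3). By compactness in $(\theta,e)$ and (A2), there are $\varepsilon_0$ and $M_0$ with the following property. If $|\theta-\theta'|\le\varepsilon_0$ and $\delta_1\ge M_0\delta$, then $f'-f$ has constant sign and modulus at least $c\delta_1$ on an interval as in (a).

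By (2.5), frequencies outside that interval contribute $O(n^{-N})$ when $\mu$ lies in its middle third. Thus (4.8) gives $\mathfrak a\le Ce^{-cn\delta_1^2}$. For $\delta_1\le n^{-1/2}$, this bound is trivial.

*(c) Differences in $\omega$.* Suppose that $|\theta-\theta'|\le\varepsilon_1$ and $\delta_1\le\max(M_0\delta,n^{-1/4})$. Put $u=r_0\delta$. We claim that $\mathfrak a\le Ce^{-c\sqrt u}$ if $\varepsilon_1\le\varepsilon_0$ is small enough. By symmetry, assume $\omega'=\omega+\delta$. We may also assume $u\ge1$.

If $u\le b_0^2$, then $r_0^{d_+}\asymp r_0^{d'_+}$. Apply Lemma 3.2 to $p=p^0_{\omega'}$, once with $f'$ and once with $f$. This gives $\|p\|_{f'}^2/\|p\|_f^2\le Ce^{-c\sqrt u}$, and the claim follows from (2.4).

If $u>b_0^2$, then $n\delta\ge\max(b_0,\sqrt u)$ and $\delta^{d_\pm}\asymp\delta^{d'_\pm}$. Let $J$ be the middle third of $[\omega,\omega']$. This interval lies on the strong side for $f$ and on the weak side for $f'$. By (2.5) and (2.6), on $J$ we have $\bar f+\bar f'\le C\delta^{-2d_+}$ and
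$$
\|q_\mu\|_f^2\ge c\delta^{-2d_+},\qquad\|q_\mu\|_{f'}^2\le C\big(\delta^{2\eta}+(n\delta)^{-2}\big)\delta^{-2d_+}.
$$
For small $\varepsilon_1$ and large $n$, (4.8) gives $\mathfrak a\le e^{-cn\delta}\le e^{-c\sqrt u}$.

*Combining the cases.* Always $\rho\le Cn\log n$, so (a) settles the case $|\theta-\theta'|\ge\varepsilon_1$. Otherwise there are three possibilities.

- If $\delta_1<M_0\delta$, then $\rho\le Cu$ and (c) applies.
- If $\delta_1\ge M_0\delta$ and $\delta_1>n^{-1/4}$, then $n\delta_1^2\ge c\rho^{1/3}$ and (b) applies.
- In the remaining case, both (b) and (c) apply, and $\rho\le C(u+\sqrt n\,\delta_1)$. ∎

### 4.3 Limit Law and Efficiency

Let $\hat\theta=(\hat\omega,\hat\vartheta)$ be a measurable maximizer of the exact Gaussian likelihood over $\Theta$. Let $\tilde\theta=(\tilde\omega,\tilde\vartheta)$ be the posterior mean under the uniform prior on $\Theta$.

**Theorem 4.4.** *Assume (A1)–(A3). Let $\theta_n\to\theta_0$, where $\theta_0$ is interior to $\Theta$, and put*
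$$r_n=\frac{d_+(\vartheta_n)-d_-(\vartheta_n)}{\pi}\,n\log n.$$
*Let $Z$ be given by (1.2) with $d=d_+(\vartheta_0)$. Almost surely, $Z$ has a unique maximizer $\hat u$, and $\tilde u=\int uZ(u)du/\int Z(u)du$ is well defined.*

*(i) Under $\mathbb P_{\theta_n}$, in distribution and with all moments,*
$$
\begin{aligned}
\big(r_n(\hat\omega-\omega_n),\ \sqrt n(\hat\vartheta-\vartheta_n)\big)&\to(\hat u,\ \Sigma^{-1}\mathbf N),\\
\big(r_n(\tilde\omega-\omega_n),\ \sqrt n(\tilde\vartheta-\vartheta_n)\big)&\to(\tilde u,\ \Sigma^{-1}\mathbf N).
\end{aligned}
$$
*Here $\Sigma^{-1}\mathbf N$ is normal with mean zero and covariance $\Sigma(\theta_0)^{-1}$, and is independent of $(\hat u,\tilde u)$.*

*(ii) Take $\vartheta_n=\vartheta_0$. For all small $\varepsilon>0$ and all estimators $\omega_n^*$, which may depend on $\vartheta_0$,*
$$
\liminf_{n\to\infty}\ \sup_{|\omega-\omega_0|\le\varepsilon}r_n^2\,\mathbb E_{(\omega,\vartheta_0)}(\omega_n^*-\omega)^2\ \ge\ \mathbb E\tilde u^2 .
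$$
*The estimator $\tilde\omega$ attains equality.*

*Proof.* We follow the scheme of [13, Chapter I]. Write $v=(u,h)$. Choose an even $m$ and a number $\gamma$ with $0<\gamma<\eta-(k+1)/m$, and put $Y=Z_n^{1/m}$. By (4.1) and Proposition 4.3,
$$
\mathbb E|Y(v)-Y(v')|^m\le C|v-v'|^{\eta m},\qquad\mathbb EY(v)^{m/2}\le Ce^{-c|v|^{1/3}}.
$$
Divide the domain of $v$ into boxes with sides between $1$ and $2$. By Kolmogorov's criterion, the $\gamma$-Hölder constant $\Xi$ of $Y$ on each box satisfies $\mathbb E\Xi^m\le C$. With Proposition 4.2, this gives weak convergence of $Z_n$ in the space of continuous functions on each compact set.

Consider a box at distance $R$ from the origin, and a grid of mesh $s$ in it. If $\sup Y>2t$ on the box, then either $Y>t$ at a grid point, or $C\Xi s^\gamma>t$. Hence
$$
\mathbb P(\sup Y>2t)\le Cs^{-k-1}t^{-m/2}e^{-cR^{1/3}}+Cs^{\gamma m}t^{-m}.
$$
Take $s=e^{-c_1R^{1/3}}$ and $t=e^{-c_2R^{1/3}}$, with $c_1$ small and $c_2$ much smaller. Summing over boxes gives
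$$
\mathbb P\big(Z_n(v)>e^{-c|v|^{1/3}}\text{ for some }|v|\ge R\big)\le Ce^{-cR^{1/3}}. \tag{4.9}
$$

The limit process inherits this bound. It therefore attains its maximum and has finite integrals against $1+|v|$. Its maximizer is unique by Lemma A.1. The continuous mapping theorem and (4.9) now give both convergences in distribution. The limits have the stated form because the limit process factorizes in $u$ and $h$.

Since $Z_n(0)=1$, (4.9) bounds by $Ce^{-cR^{1/3}}$ the probability that the normalized error of $\hat\theta$ exceeds $R$. For $\tilde\theta$, the Hölder bound on the box containing the origin gives
$$\int Z_n\ge c(1+\Xi)^{-(k+1)/\gamma}.$$
By (4.9) and Markov's inequality for $\Xi$, we then have $\int_{|v|>R}|v|Z_n\le\int Z_n$ outside an event of probability at most $Ce^{-cR^{1/3}}$. When this inequality holds, the normalized error of $\tilde\theta$ is at most $R+1$. So all moments converge, and (i) is proved.

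For (ii), apply (i) to the submodel with $\vartheta=\vartheta_0$ known and $|\omega-\omega_0|\le\varepsilon$. The maximal risk of $\omega_n^*$ is at least its average risk over this interval. That is at least the average risk of the posterior mean in the submodel. By (i), the normalized risk of this posterior mean tends to $\mathbb E\tilde u^2$ at every interior point. Fatou's lemma gives the lower bound. Equality for $\tilde\omega$ follows from (i), which holds along every convergent sequence of parameters. ∎

## 5 Estimation Without a Parametric Model

We now assume only that $f\in\mathcal F$, and we relax Gaussianity. Call $X$ *linear* if each $X_t$ is an $L^2$-convergent linear combination of one family of independent variables with mean zero and variance one. We require that the densities of these variables, and their moments of each order, be bounded by fixed constants. This includes Gaussian series, and the modulated series of [14] when driven by such noise.

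For linear series and $p\in H_n$,
$$
\mathbb E|X(p)|^m\le C_m\|p\|_f^m,\qquad\mathbb P\big(|X(p)|\le s\|p\|_f\big)\le Cs. \tag{5.1}
$$
The first bound is Rosenthal's inequality. The second uses the following theorem of Rogozin and Ball (see [18]). If independent variables have densities bounded by $C$, then any linear combination with a unit coefficient vector has density bounded by $\sqrt2\,C$. We apply it to the real or imaginary part of $X(p)$, whichever has the larger variance.

Recall $r_0=\frac\eta\pi n\log n$ and $p^0_\mu$ from Section 3.2. Define
$$
I_n(\mu)=r_0|X(p^0_\mu)|^2,\qquad S_n=\max_{0\le j\le n}|X(q_{\pi j/n})|^2,\qquad T_n=S_n^{\log r_0/\log n}.
$$
Both $I_n(\mu)$ and $|X(q_\mu)|^2$ are tapered periodograms. The estimator is the first crossing
$$
\check\omega=\min\big\{\mu\in r_0^{-1}\mathbb Z\cap[0,\pi]:\ I_n(\mu)\ge T_n\big\},
$$
with $\check\omega=0$ if there is none. It does not use $d_+$, $d_-$ or $L$.

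**Theorem 5.1.** *With the supremum taken over linear series with $f\in\mathcal F$,*
$$
\lim_{H\to\infty}\ \limsup_{n\to\infty}\ \sup\ \mathbb P\big(n\log n\,|\check\omega-\omega|>H\big)=0 .
$$
*Conversely, there is $c>0$ such that, for all large $n$ and every estimator $\omega_n^*$, some Gaussian series with $f\in\mathcal F$ satisfies $\mathbb P(n\log n\,|\omega_n^*-\omega|\ge c)\ge1/4$.*

*Proof.* Let $m>1/\eta$. By (5.1) and (2.6),
$$
\mathbb ES_n^{m/2}\le C\sum_{j=0}^n\big(|\pi j/n-\omega|+1/n\big)^{-md_+}\le Cn^{md_+}.
$$
For a grid point $\mu\in[\omega,\omega+\pi/n]$, (2.5) gives $\|q_\mu\|_f^2\ge cn^{2d_+}$. By (5.1), both $S_n/n^{2d_+}$ and its reciprocal are therefore tight, uniformly over the class. The same holds for
$$T_n/r_0^{2d_+}=\big(S_n/n^{2d_+}\big)^{\log r_0/\log n}.$$
So it suffices to work on the event $\Lambda^{-1}\le T_n/r_0^{2d_+}\le\Lambda$, with $\Lambda$ fixed.

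Note that $\mathbb EI_n(\omega+u/r_0)=r_0^{2d_+}\mathcal V(u)$. By Lemma 3.2 and Markov's inequality, the probability of a crossing at a grid point with $u<-H$ is at most
$$
C\Lambda^{m/2}\sum_{u<-H}\big(|u|^{-4}+n^{-c}\big)^{m/2}\le C\Lambda^{m/2}\big(H^{-1}+r_0n^{-cm/2}\big).
$$
The last term tends to zero if $m$ is large enough.

If $\check\omega>\omega+H/r_0$, or if there is no crossing at all, then there is no crossing at the grid point with $u\in(H-1,H]$. By Lemma 3.2 and (5.1), this has probability at most $C\sqrt\Lambda\,e^{-c\sqrt H}$. The first assertion follows.

For the converse, let $f_\omega(\lambda)$ equal $(\lambda-\omega)^{-2\eta}$ on $(\omega,\pi]$ and $1$ on $[0,\omega)$. This family satisfies (A1)–(A3) with $k=0$. By (4.1) with $m=2$, the laws at two points $\omega,\omega'$ with $n\log n\,|\omega-\omega'|=2c$ are within total variation distance $1/2$, provided that $c$ is small. Le Cam's two-point inequality completes the proof. ∎

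## 6 Conclusions

When the exponents on the two sides of the cyclical frequency differ, that frequency can be located at the rate $n\log n$, and this rate is optimal. It cannot be reached by estimators that select one of the Fourier frequencies. In Gaussian parametric models, including the "boundary" and two-exponent models of [14], the maximum likelihood estimator has a limit law that depends only on the larger exponent. The smaller exponent enters only through the constant $(d_+-d_-)/\pi$ in the rate.

The results are asymptotic, and the gain is logarithmic, so the approximations may require long series. We have not studied finite-sample behavior. We have also assumed that the stronger side is known and that $d_+-d_-$ is bounded away from zero. The transition when $d_+-d_-$ is of order $1/\log n$ is left open, as is the limit law for non-Gaussian series.

## A Auxiliary Lemma

The argument below adapts the differentiability approach to uniqueness of maximizers; compare [4].

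**Lemma A.1.** *For $d\in(0,1/2)$, the process $Z$ almost surely has at most one global maximizer.*

*Proof.* It suffices to prove uniqueness on $[-M,M]$ for each integer $M$. Use the representation (2.3), in which $B_u$ is the direct sum of two copies of $I-e^{uV}e^{uV^*}$. This is an entire power series in $u$ with Hilbert–Schmidt coefficients. So the quadratic form in (2.3) and the processes $\xi(B_ue)$ have smooth versions in $u$.

Fix an orthonormal basis $(e_i)$, and put $\xi_i=\xi(e_i)$. Given the other coordinates, $\log Z(u)$ is a quadratic polynomial in $\xi_i$. Its coefficients are continuous in $u$, and its derivative is $\xi(B_ue_i)$. The maximum over $|u|\le M$ is therefore locally Lipschitz in $\xi_i$, and hence differentiable almost everywhere. Where it is differentiable, its derivative equals $\xi(B_ue_i)$ for every maximizer $u$. By Fubini's theorem, almost surely any two maximizers $u'<u$ satisfy
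$$
\xi\big((B_u-B_{u'})e_i\big)=0\quad\text{for all }i. \tag{A.1}
$$

We claim that $B_u-B_{u'}$ has rank at least three. Since
$$(I+A_{u'})^{-1}-(I+A_u)^{-1}=(I+A_{u'})^{-1}(A_u-A_{u'})(I+A_u)^{-1},$$
it suffices to prove this for $A_u-A_{u'}$. By (2.8), its quadratic form has the weight $(x-u)_+^\alpha-(x-u')_+^\alpha$. This weight vanishes for $x<-M$ and is positive for $x>M$, because $\alpha<0$.

Evaluate the form at $F(z)=z^jQ(z)\varphi(\sqrt z)\in\mathcal B_\alpha$, where $Q$ ranges over the unit sphere of the polynomials of degree at most two. The range $|x|\le M$ contributes $O(M^{2j})$. The range $x>M$ contributes at least $c(M+1)^{2j}$. For large $j$, the form is thus positive definite on a three-dimensional subspace, which proves the claim.

Consequently, near any pair $u'<u$, three of the variables in (A.1) form a smooth Gaussian field from $\mathbb R^2$ to $\mathbb R^3$ with uniformly nondegenerate covariance. Cover such a neighborhood by $O(s^{-2})$ squares of side $s$. On the event that the Lipschitz constant of the field is at most a given number, each square contains a zero with probability $O(s^3)$. Letting $s\to0$ shows that the field almost surely has no zero in the neighborhood. Countably many such neighborhoods cover all pairs $u'<u$, so almost surely no pair satisfies (A.1). ∎
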